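\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Curvature estimate from log-concavity]
{The curvature estimate for convex solutions of the $\sigma_k$ equation via log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Guan-Ren-Wang curvature estimate for closed convex hypersurfaces with $\sigma_k(\kappa)=f(X,\nu)$. The third order terms are controlled by using the concavity of $\log\sigma_k$ once and completing a square.
\end{abstract}

\maketitle

\section{Introduction}

Fix $1\leq k\leq n$. This note concerns closed hypersurfaces $M\subset\mathbb{R}^{n+1}$ that solve
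\begin{equation}\label{equation}
\sigma_k(\kappa(X))=f(X,\nu(X)),\qquad X\in M.
\end{equation}
Here $\nu$ is the outer unit normal, $\kappa=(\kappa_1,\dots,\kappa_n)$ is the vector of principal curvatures, and $\sigma_k(\kappa)=\sum_{i_1<\dots<i_k}\kappa_{i_1}\cdots\kappa_{i_k}$.

Particular choices of $k$ and $f$ give the Minkowski problem \cite{CY76}, the prescription of a Weingarten curvature as a function of the position \cite{CNS86} or of the normal \cite{GG02}, and the prescription of curvature measures \cite{GLL12}. For general $f$ and star-shaped $k$-convex solutions, curvature estimates are due to Guan-Ren-Wang \cite{GRW15} when $k=2$ (see also Spruck-Xiao \cite{SX17}) and to Ren-Wang \cite{RW19,RW20} when $k=n-1,n-2$. Recently Yan \cite{Yan26} covered $n/2\leq k<n$, and Yang \cite{Yang26} independently covered $3\leq k<n<2k$. For convex solutions, the estimate is known for every $k$.

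\begin{theorem}[{Guan-Ren-Wang \cite[Theorem 1.1]{GRW15}}]\label{main}
Suppose that the closed convex hypersurface $M$ solves \eqref{equation}, where $f$ is a positive $C^2$ function on an open neighborhood of the unit normal bundle of $M$ in $\mathbb{R}^{n+1}\times\mathbb{S}^n$. Then
\[
\max_{X\in M,\ 1\leq i\leq n}\kappa_i(X)\leq C,
\]
with $C$ determined by $n$, $k$, $\|M\|_{C^1}$, $\inf f$ and $\|f\|_{C^2}$.
\end{theorem}

As usual for this a priori estimate, $M$ is understood to be of class $C^4$. Some of its principal curvatures may vanish.

Chu \cite{Chu21} simplified the original proof by working with $\log\kappa_1-A\langle X,\nu\rangle$, where $\kappa_1$ is the largest principal curvature. The hard term is then a negative multiple of $h_{111}^2$. Following \cite{GRW15}, he controls it through the concavity of $(\sigma_k/\sigma_l)^{1/(k-l)}$ when there is a large gap between $\kappa_l$ and $\kappa_{l+1}$, and iterates over $l$. Lu \cite{Lu23} adapted this scheme to semi-convex solutions. Zhang \cite{Zhang24} gave another proof, also valid for semi-convex solutions, based on an inequality with no gap hypothesis (see also \cite{DXZ26}). The proof of that inequality uses the quotients $\sigma_l/\sigma_{l-1}$, the quantitative concavity of Huisken-Sinestrari \cite{HS99}, and a division into several cases.

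We keep Chu's test function and his handling of the lower order terms, and make two changes. The main one is Lemma \ref{algebra}, an explicit inequality that holds for all nonnegative $\kappa$ with $\sigma_k(\kappa)>0$ and takes a few lines to prove. We apply the concavity of $\log\sigma_k$ only in the direction $(0,h_{221},\dots,h_{nn1})$. Because $\sigma_k$ is affine in $\kappa_1$, the terms left out combine with the hard term to complete a square, which the equation controls. No Hessian quotient, small parameter, iteration or case analysis on $\kappa$ is needed. The second change is to touch $\kappa_1$ from below by $|d\nu(e_1)|$. This is the usual parallel-frame device, applied to $h^2$ in place of the second fundamental form $h$. It yields enough positive terms without differentiating an eigenvalue, so the multiplicity of $\kappa_1$ plays no role.

The closest precedent for Lemma \ref{algebra} is \cite[Section 3]{Zhang24}, which builds on work of Hong and Zhang. The idea of splitting off the first component of the direction appears there, for $\log\sigma_{k-1}$, as one step of a longer argument. Bounds for $\sigma_{k-1}(\kappa|1p)$ related to \eqref{small} below appear there and in \cite[Section 3]{Yang26}. Those papers reach non-convex solutions, which we do not treat.

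\section{Preliminaries}

Let $\kappa_1\geq\dots\geq\kappa_n\geq0$ and $\sigma_k=\sigma_k(\kappa)>0$. We write
\[
\sigma_k^{pp}=\frac{\partial\sigma_k}{\partial\kappa_p},\qquad
\sigma_k^{pp,qq}=\frac{\partial^2\sigma_k}{\partial\kappa_p\partial\kappa_q},\qquad
b_p=\sigma_{k-1}(\kappa|1p)\quad(p>1),
\]
where $(\kappa|1p)$ means that $\kappa_1$ and $\kappa_p$ are omitted, and $\sigma_0=1$. These numbers are nonnegative, and $\sigma_k^{pp,pp}=0$. Comparing monomials gives
\begin{equation}\label{chain}
\kappa_k^k\leq\kappa_1\cdots\kappa_k\leq\kappa_1\sigma_k^{11}\leq\sigma_k\leq\binom nk\kappa_1\cdots\kappa_k,
\end{equation}
and, for $p>1$,
\begin{equation}\label{affine}
\sigma_k^{pp}=\kappa_1\sigma_k^{11,pp}+b_p,\qquad b_p\leq\sigma_k^{11}.
\end{equation}
Moreover,
\begin{equation}\label{small}
b_p\leq\frac{n\kappa_k}{\kappa_1}\,\sigma_k^{pp}.
\end{equation}
This is trivial for $k=1$. For $k\geq2$, a monomial of $b_p$ has $k-1$ distinct indices greater than $1$, so its last factor is at most $\kappa_k$. Removing that factor leaves a monomial of $\sigma_k^{11,pp}=\sigma_{k-2}(\kappa|1p)$, and each such monomial arises at most $n$ times. Hence $b_p\leq n\kappa_k\sigma_k^{11,pp}$, and \eqref{affine} gives \eqref{small}.

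We use the classical fact that $\sigma_k^{1/k}$, and hence $\log\sigma_k$, is concave on the positive cone \cite{ML57}. Thus
\begin{equation}\label{concave}
\sigma_k\sum_{p,q}\sigma_k^{pp,qq}\eta_p\eta_q\leq\Big(\sum_p\sigma_k^{pp}\eta_p\Big)^2
\qquad\text{for all }\eta\in\mathbb{R}^n.
\end{equation}
By continuity, this remains true when some $\kappa_i$ vanish.

On $M$, let $u=\langle X,\nu\rangle$ be the support function. Covariant derivatives in an orthonormal frame $\{e_i\}$ are denoted by subscripts, and $h_{ijp}$ is totally symmetric by the Codazzi equation. At a point where $h_{ij}=\kappa_i\delta_{ij}$, we have the standard identities
\begin{gather}
u_i=\kappa_i\langle X,e_i\rangle,\qquad
u_{ii}=\sum_ph_{iip}\langle X,e_p\rangle+\kappa_i-u\kappa_i^2,\label{support}\\
h_{11ii}=h_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2.\label{commute}
\end{gather}
Write $f_p$ and $f_{11}$ for the derivatives of the function $f(X,\nu(X))$ on $M$. At such a point, the first two derivatives of \eqref{equation} read
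\begin{gather}
\sum_i\sigma_k^{ii}h_{iip}=f_p=d_Xf(e_p)+\kappa_p\,d_\nu f(e_p),\label{once}\\
\sum_i\sigma_k^{ii}h_{ii11}=f_{11}+\sum_{p,q}\sigma_k^{pp,qq}\big(h_{pq1}^2-h_{pp1}h_{qq1}\big).\label{twice}
\end{gather}

\section{Short proof of Theorem \ref{main}}

Throughout, $C$ stands for positive constants determined by the data in Theorem \ref{main}. They do not depend on the parameter $A$ below.

\begin{proof}[Proof of Theorem \ref{main}]
As in \cite{Chu21}, we place the origin inside $M$ so that
\begin{equation}\label{origin}
C^{-1}\leq u\leq|X|\leq C.
\end{equation}
For completeness, this normalization is justified in Remark \ref{inradius}. Since $f>0$, the largest principal curvature $\kappa_1$ is positive on $M$. For a constant $A\geq1$ to be fixed at the end, let $X_0$ be a maximum point of the continuous function
\[
Q=\log\kappa_1-Au.
\]
Then $\kappa_1\leq e^{CA}\kappa_1(X_0)$ on $M$. So it is enough to bound $\kappa_1(X_0)$, and we may suppose that $\kappa_1(X_0)\geq1$.

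Take an orthonormal basis $\{e_i\}$ at $X_0$ with $h_{ij}=\kappa_i\delta_{ij}$ and $\kappa_1\geq\dots\geq\kappa_n\geq0$. Extend it by parallel transport along the geodesics from $X_0$, and put
\[
w=|d\nu(e_1)|=\Big(\sum_ph_{1p}^2\Big)^{1/2}.
\]
The eigenvalues of $h$ lie in $[0,\kappa_1]$, so $w\leq\kappa_1$, with equality at $X_0$. Therefore $\log w-Au$ also has a local maximum at $X_0$. Everything below is evaluated at this point.

Differentiating $w^2=\sum_ph_{1p}^2$ along the geodesic with direction $e_i$ gives
\[
w_i=h_{11i},\qquad w_{ii}=h_{11ii}+\frac1{\kappa_1}\sum_{p>1}h_{1pi}^2.
\]
The first and second derivative tests thus say that, for each $i$,
\begin{gather}
h_{11i}=A\kappa_1\kappa_i\langle X,e_i\rangle,\label{first}\\
0\geq\frac{h_{11ii}}{\kappa_1}+\frac1{\kappa_1^2}\Big(\sum_{p>1}h_{1pi}^2-h_{11i}^2\Big)-Au_{ii}.\label{second}
\end{gather}
Our first lemma, a version of \cite[Lemmas 3.1 and 3.2]{Chu21}, reduces the problem to an upper bound for the quadratic form
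\[
B(\xi)=\kappa_1\sum_{p,q}\sigma_k^{pp,qq}\xi_p\xi_q+\sigma_k^{11}\xi_1^2-\sum_{p>1}\sigma_k^{pp}\xi_p^2.
\]

\begin{lemma}\label{reduction}
With $\xi_p=h_{pp1}$, we have
\[
(Au-1)\sum_i\sigma_k^{ii}\kappa_i^2\leq\frac{B(\xi)}{\kappa_1^2}+C\kappa_1+CA.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{second} by $\sigma_k^{ii}$ and sum over $i$. By \eqref{support}--\eqref{twice} and Euler's identity $\sum_i\sigma_k^{ii}\kappa_i=kf$, the result is
\begin{equation}\label{summed}
0\geq\frac{T}{\kappa_1^2}+(Au-1)\sum_i\sigma_k^{ii}\kappa_i^2
+\Big[\frac{f_{11}}{\kappa_1}-A\sum_pf_p\langle X,e_p\rangle+kf(\kappa_1-A)\Big],
\end{equation}
where
\[
\begin{split}
T={}&\kappa_1\sum_{p,q}\sigma_k^{pp,qq}h_{pq1}^2+\sum_{i}\sum_{p>1}\sigma_k^{ii}h_{1pi}^2\\
&-\sum_i\sigma_k^{ii}h_{11i}^2-\kappa_1\sum_{p,q}\sigma_k^{pp,qq}\xi_p\xi_q.
\end{split}
\]
The chain rule, the Codazzi equation and $\kappa_1\geq1$ give
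\[
f_{11}\geq\sum_ph_{11p}\,d_\nu f(e_p)-C\kappa_1^2.
\]
Insert this and \eqref{once} into the bracket in \eqref{summed}. The terms containing $d_\nu f$ cancel by \eqref{first}, so the bracket is at least $-C\kappa_1-CA$.

In the first sum of $T$, keep only the terms with $p=1$ or $q=1$. In the second, keep only those with $i=1$ or $i=p$. The discarded terms are nonnegative, so the Codazzi equation and \eqref{affine} give
\[
T\geq-B(\xi)+\sum_{p>1}\big(2\kappa_1\sigma_k^{11,pp}+\sigma_k^{11}-\sigma_k^{pp}\big)h_{11p}^2\geq-B(\xi).
\]
The lemma now follows from \eqref{summed}.
\end{proof}

\begin{lemma}\label{algebra}
If $\kappa_1\geq\dots\geq\kappa_n\geq0$ and $\sigma_k(\kappa)>0$, then for every $\xi\in\mathbb{R}^n$,
\[
B(\xi)\leq\frac1{\sigma_k^{11}}\Big(\sum_p\sigma_k^{pp}\xi_p\Big)^2+\frac{n^2\kappa_k}{\kappa_1}\,\sigma_k^{11}\xi_1^2.
\]
\end{lemma}

\begin{proof}
Let $s=\sum_{p>1}\sigma_k^{pp}\xi_p$. Apply \eqref{concave} to $\eta=(0,\xi_2,\dots,\xi_n)$. Since $0<\kappa_1\sigma_k^{11}\leq\sigma_k$ by \eqref{chain},
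\[
\kappa_1\sum_{p,q>1}\sigma_k^{pp,qq}\xi_p\xi_q\leq\frac{s^2}{\sigma_k^{11}}.
\]
By \eqref{affine}, the terms with $p=1$ or $q=1$ add up to
\[
2\kappa_1\xi_1\sum_{p>1}\sigma_k^{11,pp}\xi_p=2s\xi_1-2\sum_{p>1}b_p\xi_1\xi_p.
\]
The terms $s^2/\sigma_k^{11}$ and $2s\xi_1$ form a square with the term $\sigma_k^{11}\xi_1^2$ of $B(\xi)$. Hence
\[
B(\xi)\leq\frac{(s+\sigma_k^{11}\xi_1)^2}{\sigma_k^{11}}
+\sum_{p>1}\big(-2b_p\xi_1\xi_p-\sigma_k^{pp}\xi_p^2\big).
\]
Finally, $b_p^2\leq\frac{n\kappa_k}{\kappa_1}\sigma_k^{11}\sigma_k^{pp}$ by \eqref{affine} and \eqref{small}. By the arithmetic-geometric mean inequality, each term of the last sum is at most $\frac{n\kappa_k}{\kappa_1}\sigma_k^{11}\xi_1^2$.
\end{proof}

We return to $\xi_p=h_{pp1}$. From \eqref{once}, \eqref{first} and \eqref{chain},
\[
\Big|\sum_p\sigma_k^{pp}\xi_p\Big|\leq C\kappa_1,\qquad
|\xi_1|\leq CA\kappa_1^2,\qquad
\kappa_k\leq C,\qquad
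C^{-1}\leq\kappa_1\sigma_k^{11}\leq C.
\]
Lemma \ref{algebra} therefore gives $B(\xi)\leq C\kappa_1^3+CA^2\kappa_1^2$. We also have $\sum_i\sigma_k^{ii}\kappa_i^2\geq\sigma_k^{11}\kappa_1^2\geq\kappa_1/C$. So, provided $Au\geq1$, Lemma \ref{reduction} yields
\[
(Au-1)\kappa_1\leq C_0\kappa_1+C_0A^2,
\]
where $C_0$ depends only on the data. By \eqref{origin}, we can fix $A$, depending only on the data, so that $Au\geq C_0+2$ on $M$. Then $\kappa_1(X_0)\leq C_0A^2$, and the theorem is proved.
\end{proof}

\begin{remark}\label{inradius}
The normalization \eqref{origin} requires only bounds for $\sup f$ and for the diameter $D$ of $M$. Translating $M$ and $f$ together changes neither $\inf f$ nor $\|f\|_{C^2}$. By John's theorem \cite{John48}, after a translation the body $K$ bounded by $M$ satisfies $E\subset K\subset(n+1)E$ for an ellipsoid $E$ centered at the origin. If $r$ is the shortest semi-axis of $E$, then $r\leq u\leq|X|\leq D$.

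To bound $r$ from below, let $e$ be a unit vector along a longest axis of $E$, let $K'$ be the projection of $K$ to $e^\perp$, and let $\omega_n$ be the volume of the unit $n$-ball. The Gauss map is onto, and its Jacobian is $\sigma_n\leq(\kappa_1\cdots\kappa_k)^{n/k}\leq\Lambda:=(\sup f)^{n/k}$. Hence
\[
2\omega_n=\int_{\mathbb{S}^n}|\langle y,e\rangle|\,dy
\leq\Lambda\int_M|\langle\nu,e\rangle|
=2\Lambda|K'|\leq2\Lambda\omega_n(n+1)^nrD^{n-1},
\]
which gives $r\geq C^{-1}$.
\end{remark}

\end{document}
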